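\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{qtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\conc}{{}^\frown}

\begin{document}

\title[Resolvability of monotonically normal spaces]
{Short proofs for the resolvability of monotonically normal spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A space is $\kappa$-resolvable if it has $\kappa$ disjoint dense sets,
and almost $\kappa$-resolvable if it has $\kappa$ dense sets with
pairwise nowhere dense intersections. It is maximally resolvable if it
has as many disjoint dense sets as its smallest non-empty open set has
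points.

Juh\'asz, Soukup and Szentmikl\'ossy proved that crowded monotonically
normal spaces are $\omega$-resolvable and almost
$\min\{2^\omega,\omega_2\}$-resolvable, and that monotonically normal
spaces of size $<\aleph_\omega$ are maximally resolvable. They also
obtained counterexamples to maximal resolvability from large cardinals.

We give short proofs of all these results. Maximal resolvability comes
from one induction on the number of dense sets, carried out in the
space itself and without ultrafilters. Almost resolvability comes from
a chain of discrete sets, each approximating all the earlier ones.
\end{abstract}

\maketitle

\section{Resolvability and strongly discrete sets}

Spaces in this paper are non-empty and $T_1$, and a space without
isolated points is called \emph{crowded}. We write $\Delta(X)$ for the
least size of a non-empty open subset of $X$. Let
$\{D_\xi:\xi<\lambda\}$ be a family of dense subsets of $X$. If its
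members are pairwise disjoint, it witnesses that $X$ is
\emph{$\lambda$-resolvable}. If their pairwise intersections are
nowhere dense, it witnesses that $X$ is \emph{almost
$\lambda$-resolvable}. \emph{Maximally resolvable} means
$\Delta(X)$-resolvable.

Both properties can be checked locally, an observation that goes back
to El'kin \cite{El}.

\begin{lemma}\label{lm:local}
If each non-empty open subset of $X$ contains a $\lambda$-resolvable
subspace, then $X$ is $\lambda$-resolvable. If each contains an open
almost $\lambda$-resolvable subspace, then $X$ is almost
$\lambda$-resolvable.
\end{lemma}

\begin{proof}
A maximal disjoint family of such subspaces has dense union. Let
$D_\xi$ be the union of their $\xi$th dense sets. This is dense in $X$.
For the second statement, note that a set is nowhere dense if it is so
in each member of a family of open sets with dense union.
\end{proof}

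A space is \emph{monotonically normal} (MN) if one can assign to every
open set $U$ and every $x\in U$ an open set $H(x,U)$, with
$x\in H(x,U)\subset U$, in such a way that
\[
H(x,U)\cap H(y,V)\ne\emptyset\quad\Longrightarrow\quad
x\in V\ \text{ or }\ y\in U.
\]
Subspaces of MN spaces are MN. Our purpose is to give a short proof of
the following theorem of Juh\'asz, Soukup and Szentmikl\'ossy
\cite{JSS}.

\begin{maintheorem}\leavevmode
\begin{enumerate}
\item Crowded MN spaces are $\omega$-resolvable and almost
$\min\{2^\omega,\omega_2\}$-resolvable.
\item For every measurable $\kappa$, some MN space $X$ with
$|X|=\Delta(X)=\kappa$ has no $\omega_1$-resolvable subspace.
\item Relative to a supercompact cardinal, it is consistent that some
MN space $X$ with $|X|=\Delta(X)=\aleph_\omega$ has no
$\omega_2$-resolvable subspace.
\item MN spaces of size $<\aleph_\omega$ are maximally resolvable.
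\end{enumerate}
\end{maintheorem}

Part (1) is corollary \ref{co:omega} together with theorem
\ref{tm:almost}. Parts (2) and (3) are corollary \ref{co:examples}.
Part (4) is theorem \ref{tm:max}, which, as in \cite{JSS}, holds for a
wider class of spaces. Apart from textbook facts, the only result we
quote without proof is the consistency of the ultrafilter needed for
(3), which \cite{JSS} quotes as well.

A set is \emph{strongly discrete} if its points have pairwise disjoint
open neighbourhoods. Following \cite{JSS}, we call $X$ an \emph{SD}
space if for each non-isolated $x$ there is a strongly discrete $S$
with $x\in\cl S\setminus S$. We call $X$ \emph{DSD} if all its dense
subspaces are SD.

The positive results use monotone normality only through the next
lemma. For a single point it follows from the work of Dow, Tkachenko,
Tkachuk and Wilson \cite{DTTW}. The maximal family in the proof is a
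known device, see \cite{WZ} and \cite[Section 2]{JSS}, and no novelty is
claimed for the lemma. For related results on nowhere dense sets in MN
spaces see \cite{SSS}.

\begin{lemma}\label{lm:approx}
If $N$ is nowhere dense in an MN space $X$, then there is a strongly
discrete $S\subset X\setminus N$ with $N\subset\cl S$. In particular,
MN spaces are DSD.
\end{lemma}

\begin{proof}
Among the pairs $(x,U)$ with $U$ open and $x\in U\subset X\setminus N$,
take a maximal family for which the sets $H(x,U)$ are pairwise
disjoint. Let $S$ be the set of its first coordinates. Since $N$ is
nowhere dense, maximality implies that these sets $H(x,U)$ have dense
union. So if $z\in N$ and $V$ is an open neighbourhood of $z$, then
$H(z,V)$ meets one of them, say $H(x,U)$. As $z\notin U$, we get
$x\in V$. Thus $z\in\cl S$.

Taking for $N$ a non-isolated point shows that $X$ is SD, and the same
applies to its subspaces.
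\end{proof}

\begin{definition}
Let $x\in\cl S$ and let $\mu$ be an infinite cardinal. A map
$f:S\to\mu$ is \emph{unbounded at $x$} if $f[S\cap V]$ is unbounded in
$\mu$ for every neighbourhood $V$ of $x$.
\end{definition}

The next theorem is the central step. The tree in its proof is the
usual one, and the idea of letting the label of a node prescribe a
smaller set of colours comes from \cite[Lemma 3.12]{JSS}. In that paper
partial colourings of well-founded subtrees are constructed first and
then grafted onto each other. Here each level of the tree is given its
own infinite set of levels to colour. All nodes can then be served at
once, and the induction needs no partial colourings.

\begin{theorem}\label{tm:tree}
Let $\lambda$ be an infinite cardinal. Suppose that for each $x\in X$
there is a strongly discrete set $S_x$ with
$x\in\cl{S_x}\setminus S_x$ and, for each cardinal $\mu$ with
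$\omega<\mu\le\lambda$, a map $f_{x,\mu}:S_x\to\mu$ that is unbounded
at $x$. Then $X$ is $\lambda$-resolvable.
\end{theorem}

\begin{proof}
By lemma \ref{lm:local} it is enough to find a $\lambda$-resolvable
subspace $Y$ of a given non-empty open set $G$. We define sets $L_n$,
the \emph{levels}, and for each $n$ pairwise disjoint open sets
$U_t\ni t$ $(t\in L_n)$. Start with $L_0=\{x\}$ and $U_x=G$, where
$x\in G$. For $t\in L_n$, call the points of $S_t\cap U_t$ the
\emph{children} of $t$, and give them pairwise disjoint open
neighbourhoods $U_r\subset U_t\setminus\{t\}$. Let $L_{n+1}$ consist of
the children of the points of $L_n$.

The levels are pairwise disjoint, and $L_n\subset\cl{L_{n+1}}$. Put
$Y_I=\bigcup_{n\in I}L_n$ for $I\subset\omega$, and $Y=Y_\omega$. Then
$Y_I$ is dense in $Y$ whenever $I$ is infinite. We prove the following
by induction on the infinite cardinal $\mu\le\lambda$; the case
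$\mu=\lambda$ gives the theorem.
\begin{quote}
\emph{For every infinite $I\subset\omega$, the set $Y_I$ contains $\mu$
disjoint sets that are dense in $Y$.}
\end{quote}

Split $I$ into infinite sets $I_n$ $(n<\omega)$. If $\mu=\omega$, the
sets $Y_{I_n}$ are as required. Let $\mu>\omega$. If $r\in L_n$ is a
child of $t$, put $f(r)=f_{t,\mu}(r)$. As $|f(r)+1|<\mu$, the inductive
hypothesis gives disjoint sets $D_{r,\xi}\subset Y_{I_n}$
$(\xi\le f(r))$, each dense in $Y$. For $\xi<\mu$ let
\[
D_\xi=\bigcup\{D_{r,\xi}\cap U_r:\ r\in Y\setminus L_0,\ f(r)\ge\xi\}
\subset Y_I .
\]

These sets are disjoint. Indeed, if $D_{r,\xi}\cap U_r$ meets
$D_{r',\xi'}\cap U_{r'}$, then $r$ and $r'$ lie on the same level,
because the $Y_{I_n}$ are disjoint. Then $r=r'$, because $U_r$ meets
$U_{r'}$, and so $\xi=\xi'$.

They are also dense in $Y$. Let $V$ be an open neighbourhood of a point
$t\in Y$. Since $f_{t,\mu}$ is unbounded at $t$, the set $V\cap U_t$
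contains a child $r$ of $t$ with $f(r)\ge\xi$. The open set $V\cap U_r$
contains $r\in Y$, so it meets $D_{r,\xi}$. Hence $V$ meets $D_\xi$.
\end{proof}

For $\lambda=\omega$ no maps are required, and we recover a theorem of
Sharma and Sharma \cite{ShSh}, which is also \cite[Theorem 1.3]{JSS}.

\begin{corollary}\label{co:omega}
Crowded SD spaces, in particular crowded MN spaces, are
$\omega$-resolvable.
\end{corollary}

\section{Chains of discrete sets and almost resolvability}

In \cite{JSS} almost resolvability is derived from completed
$H$-sequences, which are transfinite systems of nested families of open
sets modelled on \cite{WZ}. One can dispense with them by applying
lemma \ref{lm:approx} for as long as possible. The final step, with an
almost disjoint family, is the same as in \cite{JSS}.

\begin{theorem}\label{tm:almost}
Every crowded MN space $X$ is almost
$\min\{2^\omega,\omega_2\}$-resolvable.
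\end{theorem}

\begin{proof}
Open subspaces of $X$ are crowded and MN, so by lemma \ref{lm:local} we
need only find one open subspace with this property.

Let $D_0$ be a singleton. For $\alpha>0$, as long as
$N_\alpha=\bigcup_{\beta<\alpha}D_\beta$ is nowhere dense, use lemma
\ref{lm:approx} to choose a discrete set
$D_\alpha\subset X\setminus N_\alpha$ with
$N_\alpha\subset\cl{D_\alpha}$. The sets $D_\alpha$ are non-empty and
disjoint, so we reach a first $\delta$ for which the interior $V$ of
$\cl{N_\delta}$ is non-empty. Discrete subsets of a crowded space are
nowhere dense, hence $\delta$ is a limit ordinal.

For $I\subset\delta$ put $D_I=\bigcup_{\alpha\in I}D_\alpha$. If $I$ is
bounded in $\delta$, then $D_I$ is nowhere dense by the choice of
$\delta$. If $I$ is cofinal, then $N_\delta\subset\cl{D_I}$, so
$D_I\cap V$ is dense in $V$. Moreover $D_I\cap D_J=D_{I\cap J}$.

It remains to take enough cofinal subsets of $\delta$ with pairwise
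bounded intersections. By the standard facts on almost disjoint
families \cite[Chapter II, \S1]{Ku}, there is such a family of size
$2^\omega$ if $\cf(\delta)=\omega$, and of size
$\cf(\delta)^+\ge\omega_2$ otherwise.
\end{proof}

\section{Bounded filters, trees and small spaces}

Both the counterexamples and the positive result below $\aleph_\omega$
depend on whether unbounded maps exist.

\begin{definition}
A filter on a set $S$ is \emph{$\mu$-bounded} if every map $S\to\mu$ is
bounded below $\mu$ on some member of the filter.
\end{definition}

For ultrafilters the following lemma is the theorem of Kunen and Prikry
\cite{KP}. The proof is the classical Ulam matrix argument, which does
not need the filter to be maximal. Soukup and Stanley \cite{SoSt} have
used the same argument for maps that are unbounded on all non-empty
open sets.

\begin{lemma}\label{lm:kp}
If $\mu$ is an infinite regular cardinal, then every $\mu$-bounded
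filter $\mathcal F$ is $\mu^+$-bounded.
\end{lemma}

\begin{proof}
Suppose that $f:S\to\mu^+$ is unbounded on every member of
$\mathcal F$. Fix injections $e_\alpha:\alpha+1\to\mu$ for
$\alpha<\mu^+$. For each $\xi<\mu^+$, since $\mathcal F$ is
$\mu$-bounded, there are $A_\xi\in\mathcal F$ and $\gamma_\xi<\mu$ such
that $e_{f(s)}(\xi)<\gamma_\xi$ for all $s$ in
\[
B_\xi=\{s\in A_\xi: f(s)\ge\xi\}.
\]
By the choice of $f$, each $B_\xi$ meets every member of $\mathcal F$.

Choose distinct $\xi_i$ $(i<\mu)$ for which $\gamma_{\xi_i}$ has the
same value $\gamma$. As $e_{f(s)}$ is injective, a point $s$ lies in
$B_{\xi_i}$ for at most $|\gamma|$ indices $i$. So by regularity
$g(s)=\sup\{i:s\in B_{\xi_i}\}$ defines a map $S\to\mu$, where
$\sup\emptyset=0$. But $g\ge i$ on $B_{\xi_i}$, so $g$ is unbounded on
every member of $\mathcal F$, a contradiction.
\end{proof}

We first treat the counterexamples. The spaces, and the proof that they
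are MN, are those of \cite{JSS}. Let $\kappa$ be infinite, let
$T=\kappa^{<\omega}$, and let $F=\langle u_t:t\in T\rangle$ be a family
of ultrafilters on $\kappa$ that are \emph{uniform}, that is, have only
members of size $\kappa$. The space $X(F)$ has underlying set $T$, and
$V\subset T$ is open if
\[
\{i<\kappa:t\conc i\in V\}\in u_t\quad\text{for all }t\in V.
\]
By uniformity, $X(F)$ is $T_1$ and $|X(F)|=\Delta(X(F))=\kappa$. For
$V$ open and $s\in V$, let $H(s,V)$ consist of those $t\supset s$ for
which all $r$ with $s\subset r\subset t$ belong to $V$. This is an open
neighbourhood of $s$ inside $V$. If $t\in H(s,V)\cap H(s',V')$, then
$s$ and $s'$ are initial segments of $t$, say $s\subset s'\subset t$,
and so $s'\in V$. Thus $X(F)$ is MN.

An ultrafilter is \emph{$\lambda$-descendingly complete} if it is
closed under intersections of decreasing $\lambda$-sequences. The next
result is from \cite[Theorem 3.5]{JSS}. The proof there iterates a
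closure operation and estimates the orders of families of sets. We
apply the same idea to a single function.

\begin{theorem}\label{tm:irr}
If $\lambda$ is an infinite regular cardinal and every $u_t$ is
$\lambda$-descendingly complete, then $X(F)$ has no
$\lambda^+$-resolvable subspace.
\end{theorem}

\begin{proof}
Each $u_t$ is $\lambda$-bounded: if $f:\kappa\to\lambda$ were unbounded
on all its members, the sets $\{i:f(i)\ge\xi\}$ would form a decreasing
$\lambda$-sequence in $u_t$ with empty intersection. By lemma
\ref{lm:kp}, $u_t$ is $\lambda^+$-bounded.

Given $c_0:T\to\lambda^+$, we can therefore define maps
$c_\alpha:T\to\lambda^+$ for $\alpha\le\lambda$ as follows. Let
$c_{\alpha+1}(t)$ be the least $\gamma\ge c_\alpha(t)$ with
\[
\{i:c_\alpha(t\conc i)\le\gamma\}\in u_t,
\]
and take pointwise suprema at limits. If $c_\lambda(t)\le\gamma$, then
the displayed sets, for $\alpha<\lambda$, belong to $u_t$ and decrease.
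Hence their intersection $\{i:c_\lambda(t\conc i)\le\gamma\}$ belongs
to $u_t$. This shows that $\{t:c_\lambda(t)\le\gamma\}$ is open for
each $\gamma<\lambda^+$. As $c_0\le c_\lambda$, every point has a
neighbourhood on which $c_0$ is bounded.

If a subspace $Z$ had $\lambda^+$ disjoint dense sets, a map $c_0$ with
value $\xi$ on the $\xi$th of them would be unbounded on every
neighbourhood of a point of $Z$.
\end{proof}

For the example of size $\aleph_\omega$ we need the same
set-theoretic input as \cite{JSS}.

\begin{qtheorem}[Magidor, Woodin]
If the existence of a supercompact cardinal is consistent, then so is
the existence of a uniform $\omega_1$-descendingly complete ultrafilter
on $\aleph_\omega$.
\end{qtheorem}

This is attributed in \cite{JSS} to Magidor, as a variant of the
construction for $\aleph_{\omega+1}$ in \cite{BM}. Woodin obtained such
an ultrafilter from one measurable cardinal; see \cite[p.~665]{JM}.

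\begin{corollary}\label{co:examples}
Parts (2) and (3) of the Main Theorem hold.
\end{corollary}

\begin{proof}
Apply theorem \ref{tm:irr} with all $u_t$ equal to one ultrafilter. For
(2), take a free $\kappa$-complete ultrafilter on $\kappa$ and
$\lambda=\omega$. For (3), take the ultrafilter just quoted and
$\lambda=\omega_1$.
\end{proof}

We turn to spaces of size $<\aleph_\omega$. The division into two cases
below is essentially the one in \cite[Theorem 3.17]{JSS}, and the
recursion that ends its proof comes from \cite{Pa} and \cite{JSS2}. As
far as I recall, a formulation by complete accumulation points also
occurs in \cite{JM}.

\begin{lemma}\label{lm:two}
Let $X$ be DSD, with $|X|=\Delta(X)=\kappa$ infinite and regular. Then
either $X$ is $\kappa$-resolvable, or there is a non-empty open set $G$
such that for each $x\in G$ some strongly discrete
$S_x\subset G\setminus\{x\}$ meets every neighbourhood of $x$ in
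$\kappa$ points.
\end{lemma}

\begin{proof}
Let $Z$ be the set of those $x$ for which some strongly discrete set
meets every neighbourhood of $x$ in $\kappa$ points. If $Z$ has
non-empty interior, this interior serves as $G$. So assume that
$E=X\setminus Z$ is dense.

Let $x\in E$, and let $A\subset X$ have size $<\kappa$. The subspace
$(X\setminus A)\cup\{x\}$ is dense and $x$ is not isolated in it. Hence
$x\in\cl S$ for some $S\subset X\setminus A$ that is strongly discrete
in this subspace. Open sets with disjoint traces on a dense set are
disjoint, so $S$ is strongly discrete in $X$. Since $x\notin Z$, some
neighbourhood $V$ of $x$ has $|S\cap V|<\kappa$. Thus $x$ is in the
closure of a set of size $<\kappa$ that misses $A$, namely $S\cap V$.

Now list $E\times\kappa$ in order type $\kappa$. As $\kappa$ is
regular, we can successively choose pairwise disjoint sets $B_{x,\xi}$
of size $<\kappa$ with $x\in\cl{B_{x,\xi}}$. The sets
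$\bigcup_{x\in E}B_{x,\xi}$ $(\xi<\kappa)$ are disjoint and dense.
\end{proof}

\begin{theorem}\label{tm:max}
Every DSD space $X$ with $|X|<\aleph_\omega$ is maximally resolvable.
In particular, this holds for MN spaces.
\end{theorem}

\begin{proof}
We may assume that $X$ is crowded, since otherwise $\Delta(X)=1$.
Inside a given non-empty open set choose a non-empty open $V$ of least
size. Then $|V|=\Delta(V)=\omega_n\ge\Delta(X)$ for some $n<\omega$.
Also $V$ is DSD, because a dense subset $D$ of $V$ is open in the dense
subspace $D\cup(X\setminus V)$ of $X$. By lemma \ref{lm:local} it
suffices to find an $\omega_n$-resolvable subspace of $V$.

If $V$ itself is not one, take $G\subset V$ and the sets $S_x$ from
lemma \ref{lm:two}. For $x\in G$ let $\mathcal F_x$ be the trace on
$S_x$ of the neighbourhood filter of $x$. Its members have size
$\omega_n$, so a bijection $S_x\to\omega_n$ shows that $\mathcal F_x$
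is not $\omega_n$-bounded. By lemma \ref{lm:kp} it is not
$\omega_k$-bounded for any $k\le n$. In other words, for each $k\le n$
some map $S_x\to\omega_k$ is unbounded at $x$. By theorem
\ref{tm:tree}, $G$ is $\omega_n$-resolvable.
\end{proof}

This completes the proof of the Main Theorem. The transfer result
\cite[Theorem 3.17]{JSS} was not needed, but it too follows quickly.

\begin{corollary}
Let $\kappa\ge\lambda$ with $\kappa$ infinite and regular. If all the
spaces $X(F)$ on $\kappa^{<\omega}$ are $\lambda$-resolvable, then so
is every DSD space $X$ with $|X|=\Delta(X)=\kappa$.
\end{corollary}

\begin{proof}
Apply lemma \ref{lm:two} to an arbitrary non-empty open subset of $X$.
By lemma \ref{lm:local} it suffices to find, in the second case, a
$\lambda$-resolvable subspace of $G$. Build $Y\subset G$ from the sets
$S_x$ as in the proof of theorem \ref{tm:tree}. Every point has
$\kappa$ children, so the tree $Y$ can be identified with
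$\kappa^{<\omega}$. The neighbourhoods of $t\in Y$ trace on its
children a filter of sets of size $\kappa$, which extends to a uniform
ultrafilter $u_t$. The topology of the resulting $X(F)$ refines that of
$Y$, so $Y$ is $\lambda$-resolvable.
\end{proof}

Juh\'asz and Magidor \cite{JM} later determined what happens in
arbitrary cardinalities: all MN spaces are maximally resolvable exactly
when all uniform ultrafilters are maximally decomposable. They also
improved part (3), obtaining from a measurable cardinal a consistent
example that is not even $\omega_1$-resolvable. Those results are not
reproved here.

The proof of theorem \ref{tm:max} approximates one point at a time,
whereas the proof of theorem \ref{tm:almost} approximates whole nowhere
dense sets. This suggests a question to which I do not know the answer.

\begin{problem}
Is every crowded DSD space almost $\omega_1$-resolvable?
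\end{problem}

\end{document}
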